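\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\del}{\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\define}[1]{\textbf{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\tw}{tw}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Return maps of pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

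\begin{abstract}
We determine which mapping classes of noncompact oriented surfaces are represented by the first return map of a pseudo-Anosov suspension flow to a leaf of a transverse foliation. They are exactly the atoroidal classes having a representative whose long orbit segments are confined to a compact core. This extends a theorem of Landry, Minsky and Taylor on endperiodic maps, and it makes no assumption on the ends of the surface. We also construct spun pseudo-Anosov representatives on surfaces with boundary, a case they left open, and we give a Nielsen--Thurston classification of confined maps. No dynamic blowups are needed: transversality comes from flat cylinders in the fiber.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be a connected, oriented, noncompact surface. An orientation preserving homeomorphism $g\colon L\to L$ is \define{confined} if there is a compact set $K\subset L$ with the following property: for every compact $C\subset L$ there is an $m=m(C)$ such that
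\begin{equation}\label{eq:confined}
x\in C \text{ and } g^n(x)\in C\quad\Longrightarrow\quad g^j(x)\in K \text{ for all } m\le j\le n-m.
\end{equation}
It is \define{atoroidal} if no essential simple closed curve is periodic up to isotopy.

Endperiodic maps of surfaces with finitely many ends are confined. So is the deck transformation of any infinite cyclic cover, and so is its composition with any compactly supported homeomorphism. Such maps exist, for example, on the one-ended surface of infinite genus and on surfaces with a Cantor set of ends.

Landry, Minsky and Taylor \cite{LMT} proved that an atoroidal endperiodic map is isotopic to the first return map of a pseudo-Anosov suspension flow to a leaf of a transverse foliation, provided that $L$ has no boundary and has finitely many ends, none of them planar. In this paper we drop these hypotheses and show that the two conditions above characterize all such return maps (Theorem~\ref{th:A}). The construction also gives:
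\begin{itemize}
\item representatives that are affine in a flat metric pulled back from a closed surface;
\item spun pseudo-Anosov representatives for endperiodic maps of surfaces with boundary (Theorem~\ref{th:B});
\item a normal form for confined maps that are not atoroidal (Theorem~\ref{th:C}).
\end{itemize}

\subsection{Motivation from foliations}
Let $M$ be the mapping torus of a pseudo-Anosov homeomorphism $F\colon S\to S$ of a closed surface, and let $\phi$ be the suspension flow. Following Thurston \cite{Th}, one can spin $S$ about any other closed transverse surface and obtain a depth one foliation transverse to $\phi$. The first return map to a noncompact leaf is endperiodic. In \cite{LMT} such maps are called spA$^+$. They are called spun pseudo-Anosov (spA) if a dynamic blowup of $\phi$ is allowed. Theorems A and B of that paper say that both kinds of representative exist for every atoroidal endperiodic map of a surface as above. The proof doubles the compactified mapping torus and applies the strong transverse surface theorem \cite{LMTtransverse}. These representatives have since been used to study periodic points \cite{Bu}, closed orbits \cite{BR} and foliation cones \cite{HTdepth}, in each case for the same class of surfaces.

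Two kinds of surface fall outside this theory. The first consists of the leaves of deeper foliations. Every noncompact orientable surface is a leaf of some foliation \cite{CCleaf} (see also \cite{GM}), and the ends of a leaf need not be attracting or repelling for its return map. The second consists of the depth one leaves of sutured manifolds with nonempty sutures, which have boundary. Handel--Miller theory covers these \cite{CCF}, and Landry and Tsang \cite{LT} construct veering branched surfaces in their mapping tori. The last remark of \cite{LMT} asks for spA maps in this setting.

\subsection{Main results}
Call $f\colon L\to L$ a \define{pseudo-Anosov return map} if $L$ is a leaf of a foliation transverse to a flow $\phi$ as above and $f$ is the first return map to $L$ (Definition~\ref{def:return}).

\begin{thm}[Characterizing return maps]\label{th:A}
Let $L$ be any connected, oriented, noncompact surface without boundary. A homeomorphism $g\colon L\to L$ is isotopic to a pseudo-Anosov return map if and only if it is atoroidal and isotopic to a confined map.

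In that case the return map $f$ can be chosen so that $p\circ f=F\circ p$ for a local homeomorphism $p\colon L\to S$, where $F\colon S\to S$ is the pseudo-Anosov map being suspended.
\end{thm}

See Theorem~\ref{th:general} and Proposition~\ref{prop:necessary}. Pulling back by $p$ shows that $f$ is an affine map of a half-translation structure on $L$, which need not be complete. It expands one measured foliation and contracts another.

\subsubsection*{Surfaces with boundary}
For endperiodic maps the foliation can be taken to have depth one, even if $L$ has boundary.

\begin{thm}[Boundary]\label{th:B}
Let $g$ be an atoroidal endperiodic map of a connected surface $L$ with nonempty boundary. Suppose that every point of $\del L$ escapes compact sets in both forward and backward time. Then $g$ is isotopic rel $\del L$ to the restriction of an spA$^+$ map $f'\colon L'\to L'$ to an invariant closed subsurface $L\subset L'$. Every point of $L'\ssm L$ escapes in both directions under $f'$.
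\end{thm}

See Theorem~\ref{th:relative}. For noncompact boundary components, the hypothesis is the one proposed in \cite{LMT}: each joins a repelling end to an attracting end and has no periodic points. Planar ends and infinitely many boundary circles are allowed. Periodic boundary circles and periodic punctures are handled by replacing them with marked points. Theorem~\ref{th:B} and the existence part of Theorem~\ref{th:A} are proved with a finite invariant set of marked points, at which the flow may have one prong.

\subsubsection*{Reducible maps}
Marked points let us remove the atoroidal hypothesis in the usual way.

\begin{thm}[Classification]\label{th:C}
Let $g$ be a confined homeomorphism of a connected surface $L$ without boundary. After an isotopy, $g$ preserves a finite, possibly empty, multicurve with the following property. Cut $L$ along it and collapse the boundary circles to marked points. Then the first return of $g$ to each compact piece is isotopic to a periodic or pseudo-Anosov map, and its first return to each noncompact piece is isotopic to a pseudo-Anosov return map.
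\end{thm}

See Section~\ref{sec:reducible}.

\subsubsection*{Flat cylinders}
Our proofs do not use the existence theorems of \cite{LMT} or any transverse surface theorem. We extend an endperiodic map from a compact core to a closed surface and compose it with high powers of Dehn twists. The result is pseudo-Anosov, and the curves that cut off the ends of $L$ are cores of flat cylinders (Theorem~\ref{th:twist}). Central curves of cylinders are canonical, so the pseudo-Anosov map permutes these curves exactly. Transversality follows at once. Convexity in the same flat metric then handles the boundary. General ends are built from invariant orders on coset spaces.

\subsubsection*{What is not proved}
The foliations in Theorem~\ref{th:A} are only $C^0$, and we give no bound on their depth. In Theorem~\ref{th:B}, $L$ is a subsurface of a leaf in a closed manifold. One cannot always make $L$ a whole depth one leaf in a hyperbolic manifold with boundary, since a strip end of $L$ would spiral onto an essential annulus. We do not determine when this is possible. Nor do we extend the description of foliation cones in \cite{LMT}.

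\section{Background}

\subsection{Conventions}
Surfaces are oriented and homeomorphisms preserve orientation. A surface $L$ may carry a finite set $P$ of interior marked points, which homeomorphisms and isotopies preserve. A simple closed curve in $L\ssm P$ is \define{essential} if it bounds no disk containing at most one marked point. In particular, curves around punctures can be essential. Two curves \define{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive.

Suppose that $L$ is connected and noncompact, and that all $g$-iterates of an essential curve are isotopic into one compact set. They fill a compact subsurface whose isotopy class is invariant, and its boundary is an invariant multicurve (compare \cite[Lemma 2.1]{LMT}). So $g$ is not atoroidal. This also shows that our definition of atoroidal agrees with that of \cite{LMT}.

We use without comment the standard isotopy theory of compact surfaces \cite{Ep,FM}. Homotopic embeddings of essential multicurves, arc systems, or connected subsurfaces with nonabelian fundamental group are ambient isotopic. A homeomorphism that is the identity on the boundary and fixes the homotopy class of every arc is isotopic to the identity rel boundary.

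Foliations are topological. A foliation is \define{transverse} to a flow if there are product charts in which plaques are horizontal and flow lines are vertical. We write $T_f$ for the mapping torus of $f$, with its suspension flow and its foliation by fibers.

\begin{definition}[Return maps]\label{def:return}
A homeomorphism $f$ of $(L,P)$ is a \define{pseudo-Anosov return map} if the following exist:
\begin{itemize}
\item a pseudo-Anosov map $F$ of a closed marked surface $(S,P)$ of genus at least $2$, with suspension flow $\phi$ on $M=T_F$;
\item a foliation of $M$ transverse to $\phi$ that has $L$ as a leaf, meeting the marked orbits exactly in $P$.
\end{itemize}
We require that the first return time of $\phi$ to $L$ be positive and continuous, and that $f$ be the first return map. If the foliation has depth one, $f$ is \define{spA$^+$}.
\end{definition}

When $P=\emptyset$, the manifold $M$ is closed and hyperbolic, and spA$^+$ maps in this sense are spA$^+$ in the sense of \cite{LMT}.

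\subsection{Escaping sets}
The definition of a confined map also makes sense for disconnected surfaces. Let $g$ be confined, with $K$ as in \eqref{eq:confined}. Let $U_+=U_+(g)$ be the set of points whose forward orbit leaves every compact set. Define $U_-$ using backward orbits, and put $\Omega=U_+\cap U_-$. The next two lemmas have symmetric versions for $U_-$.

\begin{lemma}\label{lem:escape}
The forward orbit of a point outside $U_+$ eventually stays in $K$. The set $U_+$ is open, and the forward iterates of each compact subset of $U_+$ leave every compact set.
\end{lemma}

\begin{proof}
If the forward orbit of $x$ visits a compact set $C\ni x$ infinitely often, then $g^j(x)\in K$ for all $j\ge m(C)$. This proves the first claim.

Now let $x\in U_+$, and let $C$ be any compact set containing $K$ and a neighborhood of $x$. Choose $j\ge m(C)$ with $g^j(x)\notin K$. For all $x'$ near $x$ we have $g^j(x')\notin K$, and hence $g^n(x')\notin C$ for $n\ge j+m(C)$. By the first claim these points lie in $U_+$. The last claim follows by compactness.
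\end{proof}

Thus $g$ acts freely and properly on $U_\pm$, and the quotients $R_\pm=U_\pm/g$ are surfaces.

\begin{lemma}\label{lem:disk}
Suppose that $L$ is connected, has no boundary, and is not the plane. Then every disk $D\subset L$ with $\del D\subset U_+$ lies in $U_+$. In particular, $U_+$ is $\pi_1$-injective.
\end{lemma}

\begin{proof}
Otherwise $g^n(D)$ meets $K$ for all large $n$, while $g^n(\del D)$ leaves every compact set. So each compact connected set containing $K$ lies in $g^n(D)$ for large $n$. Then $L$ is exhausted by disks and is a plane.
\end{proof}

\subsection{Endperiodic maps and junctures}\label{sec:junctures}
We call $g$ \define{endperiodic} if it is confined and $R_\pm$ are compact. This includes the usual notion. Indeed, suppose that $L$ has finitely many ends, each attracting or repelling. Then the attracting ends and the repelling ends have disjoint closed neighborhoods $E_+$ and $E_-$ with $g^{\pm1}(E_\pm)\subset E_\pm$ and $\bigcap_{n\ge0} g^{\pm n}(E_\pm)=\emptyset$. Condition \eqref{eq:confined} holds with $K$ the closure of $L\ssm(E_+\cup E_-)$ and with any $m$ for which $g^{\pm m}(E_\pm)$ miss $C$. Also, $R_\pm$ is the image of the compact closure of $E_\pm\ssm g^{\pm1}(E_\pm)$.

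Conversely, let $g$ be endperiodic, with $L$ connected, noncompact and without boundary. Let $\Sigma$ be a component of $R_+$. The $\ZZ$-cover of $\Sigma$ given by $U_+$ is nontrivial, since otherwise $L$ would have a compact component. So its class in $H^1(\Sigma;\ZZ)$ is dual to $d$ times a nonseparating curve $c$, for some $d\ge1$. The lifts $c_i=g^i(c_0)$ of $c$ are called \define{junctures}. The lifts $X_i=g^i(X_0)$ of $\Sigma$ cut along $c$ are called \define{blocks}. We index them so that $\del X_i=c_i\cup c_{i+d}$.

Let $E_+$ be the union, over all $\Sigma$, of the blocks with $i\ge0$. Define $E_-$ in the same way using $g^{-1}$. By Lemma~\ref{lem:escape} these sets are closed, and they are disjoint after a shift of the indices. For a point outside $E_+\cup E_-$, both the forward and the backward orbit meet the union of $K$ and the blocks $X_0$. By \eqref{eq:confined}, the complement of $E_+\cup E_-$ is therefore relatively compact. Each component of $E_\pm$ is a neighborhood of one end and is bounded by a single juncture.

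\section{Twisting and flat cylinders}

A pseudo-Anosov map of $(S,P)$ is affine in a flat metric with linear holonomy in $\{\pm1\}$. We count marked points as singularities. The completion $\wh S$ of the universal cover of $S\ssm P$ is CAT(0). An essential curve is a \define{cylinder curve} if it is isotopic to the central geodesic of a maximal flat cylinder, which is then unique. Any other essential curve has a unique geodesic representative, and this is a closed chain of saddle connections. We write $\tau_a$ for the Dehn twist about $a$.

\begin{theorem}\label{th:twist}
Let $G$ be a homeomorphism of a closed marked surface $(S,P)$ of genus at least $2$. Let $a_1,\dots,a_r$ be essential curves such that every essential curve crosses some $G^k(a_i)$ with $k\in\ZZ$. Then for all large $n$, the map $\tau_{a_1}^n\cdots\tau_{a_r}^nG$ is isotopic to a pseudo-Anosov map $F$. Moreover, each $a_i$ that crosses none of $a_1,\dots,a_r$ is a cylinder curve for $F$.
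\end{theorem}

Statements like the first conclusion go back to Fathi \cite{Fa}, and the sequence of curves used below appears, for example, in \cite{LR}. The principle that large twisting produces a flat cylinder is also known; see Rafi \cite{Ra} and Minsky--Taylor \cite{MT}. We give a direct proof of the version we need.

\subsection{Relative twisting}
Give $S\ssm P$ a complete hyperbolic metric of finite area. Let $a$ be an essential curve and $u$ a corresponding deck transformation. Let $\alpha$ and $\beta$ be simple closed curves crossing $a$. For lifts $\wt\alpha,\wt\beta$ that cross the axis of $u$, count the $j\in\ZZ$ for which $u^j\wt\alpha$ and $\wt\beta$ have linked endpoints. Let $d_a(\alpha,\beta)$ be the minimum count over all such lifts. This variant of the annular distance of \cite{MM} is invariant under homeomorphisms.

The fixed points of $u$ cut the circle at infinity into two arcs. Identify each with $\R$ so that $u$ acts by $x\mapsto x+1$. For a line crossing the axis, let $\tw$ be the left endpoint coordinate minus the right one. The count above is within $1$ of $|\tw(\wt\alpha)-\tw(\wt\beta)|$. In particular, the values of $\tw$ on the lifts of a simple curve $\alpha$ differ by at most $1$, and we write $\tw_a(\alpha)$ for any one of them. Then $d_a(\alpha,\beta)$ is within $3$ of $|\tw_a(\alpha)-\tw_a(\beta)|$.

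\begin{lemma}\label{lem:tw}
Let $\alpha$ and $\beta$ cross $a$, and let $n\in\ZZ$.
\begin{enumerate}
\item If $b$ is disjoint from $a$ and not isotopic to it, then $\tau_b^n$ changes $\tw_a(\alpha)$ by at most $3$. The twist $\tau_a^n$ changes it by $\epsilon n$ up to an error of at most $3$, where the sign $\epsilon$ depends only on conventions.
\item $i(\alpha,\beta)\ge (d_a(\alpha,\beta)-4)\,i(\alpha,a)\,i(\beta,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lift of $\tau_b^n$ that is the identity near the axis commutes with $u$. It has a fixed point in each of the two arcs, because neither side of $a$ in $S\ssm(P\cup a\cup b)$ is an annulus. So it moves each coordinate by less than $1$. For $\tau_a^n$ there is a lift with a fixed point in one arc whose composition with $u^{\pm n}$ has a fixed point in the other. The claim follows.

(2) In the annular cover for $a$, the geodesics $\alpha$ and $\beta$ have $i(\alpha,a)$ and $i(\beta,a)$ lifts crossing the core. Each pair of these meets at least $d_a(\alpha,\beta)$ times. A geodesic ray leaving the standard collar of $a$ projects to a segment of the core of at most half the length of $a$. So each pair meets at most twice on each side of the collar. The collar embeds in $S$, so the remaining intersection points are distinct points of $\alpha\cap\beta$.
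\end{proof}

\subsection{Proof of Theorem~\ref{th:twist}}
Define $a_i$ for all $i\in\ZZ$ by $a_{i+r}=G(a_i)$. The set $\mc D_i$ of curves crossing no $a_j$ with $j\ge i$ increases with $i$. It stabilizes, because chains of essential subsurfaces are finite. Since $G(\mc D_i)=\mc D_{i+r}$, it is independent of $i$, and so it is empty. The same holds with $j\le i$. Hence there is a least $i^+>i$ and a greatest $i^-<i$ such that $a_{i^\pm}$ crosses $a_i$.

Put $G_n=\tau_{a_1}^n\cdots\tau_{a_r}^nG$. Define $w_i$ for $i\in\ZZ$ by $w_1=1$ and $w_{i+1}=w_i\tau_{a_i}^n$, and let $\gamma_i=w_i(a_i)$. Induction gives $G_nw_iG^{-1}=w_{i+r}$, so $G_n(\gamma_i)=\gamma_{i+r}$. We have
\[
w_i^{-1}\gamma_{i^+}=\tau_{a_i}^n\cdots\tau_{a_{i^+-1}}^n(a_{i^+}),\qquad
w_i^{-1}\gamma_{i^-}=\tau_{a_{i-1}}^{-n}\cdots\tau_{a_{i^-+1}}^{-n}(a_{i^-}).
\]
None of the twisting curves here crosses $a_i$. So both $\gamma_{i^\pm}$ cross $\gamma_i$. Twists about copies of $a_i$ occur at least once in the first product, and they occur in the two products with opposite signs. By Lemma~\ref{lem:tw}(1),
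\begin{equation}\label{eq:big}
d_{\gamma_i}(\gamma_{i^-},\gamma_{i^+})\ge n-\kappa,
\end{equation}
where $\kappa$ is independent of $n$ and, by periodicity, of $i$.

\subsubsection*{The map is pseudo-Anosov}
Suppose that an essential curve $\delta$ is periodic under $G_n$. If $\delta$ crossed no $\gamma_i$, then induction would give $w_i^{-1}\delta=\delta$ for all $i$, and $\delta$ would cross no $a_i$. So the periodic sequence $i(\delta,\gamma_j)$ has a positive maximum, attained say at $j=i$. For large $n$, \eqref{eq:big} gives $d_{\gamma_i}(\delta,\alpha)\ge6$ for some $\alpha\in\{\gamma_{i^-},\gamma_{i^+}\}$. Then $i(\delta,\alpha)>i(\delta,\gamma_i)$ by Lemma~\ref{lem:tw}(2), a contradiction. By the Nielsen--Thurston classification, $G_n$ is isotopic to a pseudo-Anosov map $F$.

\subsubsection*{Each $\gamma_i$ is a cylinder curve}
Suppose not. When $\gamma_j$ is not a cylinder curve, let $m_j$ be the number of saddle connections in its geodesic, counted with multiplicity. Since $F$ is affine, $m_{j+r}=m_j$. Choose $i$ with $m_i$ maximal. Let $\ell\subset\wh S$ be the axis of a deck transformation $u$ corresponding to $\gamma_i$, and let $|u|$ be its translation length. Let $\wt\alpha,\wt\beta\subset\wh S$ be axes for $\gamma_{i^-},\gamma_{i^+}$ that are linked with $\ell$. For a cylinder curve we take an axis that misses the singularities.

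We claim that $\wt\alpha\cap\ell$ has length at most $2|u|$. If $\gamma_{i^-}$ is a cylinder curve, this intersection is a point. Otherwise it is a chain of saddle connections. Let $v$ be the deck transformation that translates $\wt\alpha$ by one period, in the same direction as $u$. If the chain had more than $m_i+m_{i^-}$ links, then $uv$ and $vu$ would agree on its first link. Hence $u$ and $v$ would commute, which is impossible for linked axes. Since $m_{i^-}\le m_i$, the claim follows. The same bound holds for $\wt\beta$.

Now suppose that $u^j\wt\alpha$ and $\wt\beta$ are linked, so that they intersect. We claim that their intersections with $\ell$ are at most $|u|$ apart. If not, subrays of the two lines form an embedded geodesic triangle $\Delta$ whose base lies on $\ell$ and has length greater than $|u|$. The base contains a full period of $\ell$ in its interior. Along this period, add up the amounts by which the angles inside $\Delta$ exceed $\pi$. The total is a nonnegative multiple of $\pi$, because the linear holonomy is $\pm1$. It is not zero, since otherwise $\gamma_i$ would bound a flat cylinder on that side. On the other hand, the three corners of $\Delta$ contribute less than $3\pi$ to the Gauss--Bonnet formula, and all other contributions are nonpositive. So the total excess along the base is less than $\pi$. This contradiction proves the claim.

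The two claims leave at most $7$ values of $j$, contradicting \eqref{eq:big} for large $n$. So every $\gamma_i$ is a cylinder curve. Finally, if $1\le i\le r$ and $a_i$ crosses none of $a_1,\dots,a_r$, then $\gamma_i=a_i$. \qed

\section{Endperiodic maps of surfaces without boundary}

This section proves the following. When $P=\emptyset$, its first assertion is \cite[Theorem B]{LMT}. The marked points and the additional conclusions are what later sections need.

\begin{theorem}\label{th:depthone}
Let $L$ be a connected, noncompact surface without boundary, other than the plane, and let $g$ be an atoroidal endperiodic map of $(L,P)$. Then there is a compactly supported isotopy from $g$ to an spA$^+$ map $f$. Moreover:
\begin{enumerate}
\item There is a local homeomorphism $p\colon L\to S$ with $pf=Fp$ and $p^{-1}(P)=P$.
\item For a suitable indexing, the junctures in $E_\pm$ are nonsingular geodesics in the flat metric pulled back by $p$, and $f$ shifts the blocks of $E_\pm$ as $g$ does.
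\item There is a compact submanifold $N\subset M$, bounded by leaves, whose interior is identified with $T_f$ by a map preserving leaves and flow lines. Endpoints of flow lines identify $\del N$ with $R_+(f)\sqcup R_-(f)$.
\end{enumerate}
\end{theorem}

We use the notation of Section~\ref{sec:junctures}. Junctures are essential by Lemma~\ref{lem:disk}. If a component of $R_\pm$ were a torus, its junctures would be periodic. So every block has positive genus. After shifting the indices, the complement of $E_+\cup E_-$ also has positive genus.

\subsection{Closing up the core}
Fix an integer $\nu$ that is large compared with all the numbers $d$. Let $Y_0$ be the closure of $L\ssm(g^\nu E_+\cup g^{-\nu-1}E_-)$, and put $Y_1=g(Y_0)$ and $Y=Y_0\cup Y_1$. These are compact connected surfaces. Form a closed surface $S$ by gluing to $Y$ a connected surface of genus $2$ with the same boundary.

Let $Z_k$ be the closure of $S\ssm Y_k$, for $k=0,1$. These two surfaces are connected and have no marked points. They have the same Euler characteristic and the same number of boundary components. Hence $g\colon Y_0\to Y_1$ extends to a homeomorphism $G$ of $S$.

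Let $a_1,\dots,a_r$ consist of the components of $\del Y_1$ together with curves filling $Z_1$. Suppose that an essential curve $\delta$ crosses no $G^k(a_i)$. Then every $G^k(\delta)$ is isotopic into $Y_1$, and so every $G^k(\delta)$ is isotopic to a curve $\delta_k\subset Y_0$. The curves $g(\delta_k)$ and $\delta_{k+1}$ are isotopic in $S$, and therefore in $Y$. So all $g$-iterates of $\delta_0$ are isotopic into $Y$, which is impossible since $g$ is atoroidal.

Thus Theorem~\ref{th:twist} applies. We can support the twists in $Z_1$, so that $G_n=\tau_{a_1}^n\cdots\tau_{a_r}^nG$ still equals $g$ on $Y_0$. For large $n$ it is isotopic to a pseudo-Anosov map $F$, and the components of $\del Y_1$ are cylinder curves. Every juncture in $Y\cap E_\pm$ is a $G_n$-translate of a component of $\del Y_1$, so it is a cylinder curve too.

These junctures are disjoint. They are pairwise nonisotopic in $S$, because all their complementary pieces have positive genus. So the central geodesics of their cylinders are disjoint. After conjugating $F$ by a map isotopic to the identity, we may assume that the junctures are these central geodesics. As $F$ is affine, it now shifts the junctures, and the blocks between them, exactly as $g$ does. In particular $F(Y_0)=Y_1$.

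The map $G_n^{-1}F$ is isotopic to the identity and preserves $Y_0$. So its restriction to $Y_0$ is isotopic to the identity. Extend this isotopy over a thin collar of $Y_0$ in $L$. We obtain a compactly supported isotopy from $g$ to a map $f$ that equals $F$ on $Y_0$ and shifts all the blocks as $g$ does.

Every $f$-orbit meets $\intr Y_0$, and an orbit segment with both endpoints in $Y_0$ stays in $Y_0$. Hence
\[
p(x)=F^{-k}(f^k(x)),\qquad\text{for any $k$ with } f^k(x)\in\intr Y_0,
\]
is well defined. It satisfies (1) and (2).

\subsection{Spinning}
For each component $\Sigma$ of $R_+$, choose a continuous function $s\colon X_0\to[0,d]$ equal to $d$ on $c_0$ and to $0$ on $c_d$. In $T_f$, flow each $x\in X_0$ for time $s(x)$. The resulting points form a closed surface that meets each flow line over $\Sigma$ exactly once. Do the same for $R_-$, flowing backward. Remove from $T_f$ all points that come after the first family of surfaces or before the second. What remains is a compact manifold $N$ with boundary transverse to the flow.

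By the choice of $\nu$, the manifold $N$ lies in the interior of the image of $Y_0\times[0,1]$. Since $f=F$ on $Y_0$, this image is also a subset of $M=T_F$, with the same flow and the same fibers. So we may regard $N$ as a submanifold of $M$.

Let $\theta\colon M\to\R/\ZZ$ be the fibration, and use the flow to parameterize a neighborhood of $\del N$ as $\del N\times(-\epsilon,\epsilon)$. Choose a continuous function $\rho$ on $(-\epsilon,\epsilon)\ssm\{0\}$ that vanishes near $\pm\epsilon$ and is nondecreasing on each side of $0$, with $\rho(t)\to+\infty$ as $t\uparrow0$ and $\rho(t)\to-\infty$ as $t\downarrow0$. The map
\[
\theta'=\theta+\rho(t)\colon M\ssm\del N\to\R/\ZZ
\]
is strictly increasing along flow lines. Its level sets and the components of $\del N$ form a depth one foliation transverse to $\phi$.

Define a map $\intr N\to T_f$ as follows. On the inner half of the neighborhood of $\del N$, send $(y,t)$ to the point reached from $y$ after flowing in $T_f$ for time $t+\rho(t)$. Elsewhere use the identity. This is a homeomorphism that preserves flow lines and carries $\theta'$ to the fibration of $T_f$. So $L$ is a leaf, $f$ is its first return map, and (3) holds. This proves Theorem~\ref{th:depthone}. \qed

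\section{Surfaces with boundary}

A \define{nucleus} is a possibly disconnected surface $L_0$ with an endperiodic map $g$, such that $\del L_0\subset\Omega$, every component has nonempty boundary, and no component is a disk. We write $W_\pm=R_\pm(g)$. These are compact surfaces with common boundary $\del L_0/g$. They have no disk components, since such a component would lift to a component of $L_0$.

Suppose that $V\to B$ is a $\ZZ$-cover and that $\del V$ is identified equivariantly with $\del L_0$. Then $g$ extends over $L_0\cup V$ by the deck transformation. The extension is confined, and its quotient surfaces $R_\pm$ are $W_\pm\cup B$.

We apply this with a compact base. Let $Q$ be a compact connected surface of genus $2$ with $\del Q=\del L_0/g$, and let $Q_0\subset Q$ be a one-holed torus. The cover $\del L_0\to\del Q$ extends over $W_+$, so its degrees on the boundary circles sum to zero. It therefore extends to a $\ZZ$-cover $V'\to Q$, which we choose to be connected over $Q_0$. The \define{capped surface} $L'=L_0\cup V'$ is connected, has no boundary and has infinite genus. The extension $g'\colon L'\to L'$ is endperiodic.

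\begin{theorem}\label{th:relative}
If $g\colon L_0\to L_0$ is an atoroidal nucleus, then $g'$ is isotopic rel $V'\cup P$ to an spA$^+$ map $f'$ that satisfies (1) and (3) of Theorem~\ref{th:depthone}.
\end{theorem}

Theorem~\ref{th:B} is the case $L_0=L$.

\subsection{Periodic curves}
\begin{lemma}\label{lem:periodic}
Let $L_0\cup V$ be as above. Suppose that $V$ has no compact component, and that no component of $B$ is a compact annulus or a closed surface. Then inclusion gives a bijection between the isotopy classes of essential periodic curves in $L_0$ and those in $L_0\cup V$.
\end{lemma}

\begin{proof}
Since $V$ has no compact component, a disk or annulus bounded by curves in $L_0$ lies in $L_0$. So inclusion is injective on isotopy classes and preserves essential curves. It remains to show that an essential periodic curve $\alpha$ of $L_0\cup V$ is homotopic into $L_0$.

Consider the tree dual to the preimage of $\del V$ in the universal cover of $(L_0\cup V)\ssm P$. Regard $\alpha$ as a deck transformation. It commutes with a lift $t$ of some nonzero power of $g$.

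Suppose that $\alpha$ has an axis in the tree. After replacing $t$ by a suitable $t^k\alpha^l$ with $k\ne0$, we may assume that $t$ fixes this axis pointwise. Then $t$ preserves a component $\wt V$ of the preimage of $V$, and two of its boundary lines. As $t$ is a nontrivial deck transformation of $\wt V$ over a component of $B$, that component is a compact annulus. This is excluded.

So $\alpha$ fixes a vertex. If it is not homotopic into $L_0$, it fixes only one vertex, which corresponds to some $\wt V$. Then $t$ preserves $\wt V$, and $\langle\alpha,t\rangle\cong\ZZ^2$ embeds in the fundamental group of a component of $B$. This is impossible because that group is free.
\end{proof}

\subsection{Straightening the cap}
By Lemma~\ref{lem:periodic}, $g'$ is atoroidal. Let $f$ be the map obtained from $g'$ by Theorem~\ref{th:depthone}. We will conjugate $f$ so that it agrees with $g'$ on $V'$. The argument intersects two convex sets. Similar intersections are used in \cite{HTgeom,Hu} to make product annuli tangent to a flow.

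\begin{proof}[Proof of Theorem~\ref{th:relative}]
Write $g$ for $g'$. Since $f=g$ outside a compact set, the limits
\[
k_+=\lim_{n\to\infty} f^{-n}g^n\ \text{ on } U_+(g),\qquad k_-=\lim_{n\to\infty} f^{n}g^{-n}\ \text{ on } U_-(g)
\]
are eventually constant on compact sets. They conjugate $g$ on $U_\pm(g)$ to $f$ on $U_\pm(f)$, and $k_\pm$ is the identity far out in $E_\pm$. We use them to identify $R_\pm(f)$ with $R_\pm(g)=W_\pm\cup Q$.

Let $\wt L$ be the universal cover of $L'\ssm P$, and let $\Gamma$ be the group of lifts of powers of $g$. The isotopy identifies $\Gamma$ with the group of lifts of powers of $f$. The same limits, formed from corresponding lifts, give maps $\wt k_\pm$ that intertwine the two actions of $\Gamma$.

Fix a component $\wt V$ of the preimage of $V'$. Its stabilizer is $\pi_1(Q)<\Gamma$. Take the component of the preimage of $U_\pm(g)$ that contains $\wt V$, and let $A_\pm$ be its image under $\wt k_\pm$. Then $A_\pm$ is a component of the preimage of $U_\pm(f)$, and it is invariant under the $f$-action of $\pi_1(Q)$.

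\begin{claim}
The set $\Theta=A_+\cap A_-$ is nonempty and convex in the flat metric.
\end{claim}

\begin{proof}[Proof of the claim]
The surface $L'$ is exhausted by compact subsurfaces with geodesic boundary. So $\wt L$, with points added over $P$, is an increasing union of CAT(0) spaces. The frontier of $f^{\mp n}(E_\pm)$ consists of nonsingular closed geodesics, so each component of its preimage is convex. The set $A_\pm$ is an increasing union of such components, and hence is convex.

Choose $w\in\pi_1(V')$ that is not a power of a simple loop. Nonsingular closed geodesics are simple, so $w$ preserves no flat strip and has at most one axis. Since $w$ preserves $A_\pm$, it is represented by a loop in $U_\pm(f)$. That loop lies in a finite union of $f$-translates of blocks, where it can be tightened to a geodesic. So $A_+$ and $A_-$ both contain the axis of $w$.
\end{proof}

By the claim, $\Theta$ is a contractible component of the preimage of $\Omega(f)$. It covers a component $O$ of $\Omega(f)/f$, and $\pi_1(Q)<\pi_1(O)$. The surface $O$ is an open $\pi_1$-injective subsurface of both $R_+$ and $R_-$. Let $q\colon Q\to O$ induce the inclusion of fundamental groups. Viewed as a map to $R_+$ or to $R_-$, it is homotopic to the inclusion of $Q$.

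Now $Q$ is an essential subsurface of $R_-$ that is homotopic into $O$, so it is isotopic into $O$. As $\pi_1(Q)$ is nonabelian, the resulting embedding is homotopic to $q$ within $O$. We may therefore take $q$ to be an embedding. It lifts to a proper embedding
\[
\iota\colon V'\to\Omega(f),\qquad \iota g=f\iota,
\]
which has a $\pi_1(Q)$-equivariant lift $\wt V\to\Theta$. In particular $\iota$ is homotopic in $L'\ssm P$ to the inclusion.

We extend $\iota$ to a homeomorphism. The embedding $q$ is ambient isotopic to the inclusion in each of $R_\pm$. Lift these two isotopies to the ends of $L'$ and cut them off. This gives a homeomorphism $h_1$, isotopic to the identity, that commutes with $g$ outside a compact set. Outside a compact subset of $V'$, the maps $h_1$ and $\iota$ cover the same maps of $Q$. They are also homotopic, and no nonzero power of $g$ fixes the homotopy class of an essential loop in $V'$. So they agree there.

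Thus $h_1^{-1}\iota$ is homotopic to the inclusion of $V'$ and equals it outside a compact set. Consider its lift that commutes with $\pi_1(V')$. Over each end of $V'$ this lift is locally a deck transformation that centralizes a nonabelian group, and so it is the identity. Hence the homotopy can be taken to have compact support. By the isotopy theory of compact surfaces, $h_1^{-1}\iota$ extends to a homeomorphism $h_2$ of $L'$ that is compactly isotopic to the identity.

Put $h=h_1h_2$ and $f'=h^{-1}fh$. Then $f'$ is spA$^+$, satisfies (1) and (3), and is isotopic to $g$. It equals $g$ on $V'$ and outside a compact set.

Finally, consider the lift of $g^{-1}f'$ that commutes with the deck group. By the centralizer argument just given, it is the identity over $V'$ and over a neighborhood of the ends. So $g^{-1}f'$ fixes the homotopy class of every path with endpoints in these sets. Since $L_0\ssm P$ is $\pi_1$-injective, the same is true within $L_0\ssm P$. Therefore the compactly supported map $g^{-1}f'|_{L_0}$ is isotopic to the identity rel $\del L_0\cup P$.
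\end{proof}

\section{Return maps to arbitrary leaves}

We now prove Theorem~\ref{th:A}. Its ``if'' direction is the case $P=\emptyset$ of the following.

\begin{theorem}\label{th:general}
Let $L$ be a connected, noncompact surface without boundary. Every atoroidal confined homeomorphism $g$ of $(L,P)$ is isotopic to a pseudo-Anosov return map $f$ for which there is a local homeomorphism $p\colon L\to S$ with $pf=Fp$.
\end{theorem}

\subsubsection*{Summary of the section}
Section~\ref{sec:necessary} proves the other direction of Theorem~\ref{th:A}. In Section~\ref{sec:arms} we split $L$ into a nucleus and a wandering part $V$. Theorem~\ref{th:relative} realizes the nucleus, but with $V'$ attached in place of $V$. In Sections~\ref{sec:draw} and \ref{sec:refoliate} we change the foliation near the suspension of $V'$, leaving the flow alone, so that the leaves of the nucleus continue as $V$.

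\subsection{The conditions are necessary}\label{sec:necessary}

\begin{proposition}\label{prop:necessary}
A pseudo-Anosov return map $f\colon L\to L$ with $P=\emptyset$ is confined and atoroidal.
\end{proposition}

\begin{proof}
Flowing $L$ until its first return identifies $T_f$ with an open set $U\subset M$. The region between $L$ and its first return is a foliated interval bundle, so $U$ is a union of leaves. For $\delta>0$, let $U_\delta$ be the set of $z$ with $\phi_{[-\delta,\delta]}(z)\subset U$. By transversality, $\phi_{(-\delta,\delta)}(M\ssm U)$ is a neighborhood of $M\ssm U$, and it misses $U_\delta$. So $K_\delta=L\cap\overline{U_\delta}$ is a compact subset of $L$.

Given a compact $C\subset L$, choose $\delta$ with $C\subset U_\delta$. Let $t_0>0$ be the least return time on $K_\delta$. If $x$ and $f^n(x)$ lie in $C$, then all the intermediate iterates lie in $K_\delta$. Those that are at least $1/t_0$ steps from both endpoints lie in $K_1$. So $f$ is confined, with $K=K_1$.

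The foliation has no Reeb component, because $\phi$ is transverse to it and preserves volume. By Novikov's theorem, proved for topological foliations by Solodov \cite{No,So}, leaves are $\pi_1$-injective and closed transversals are homotopically nontrivial. Every loop in $T_f$ is homotopic into $L$ or to a closed transversal. Hence $\pi_1(T_f)$ injects into $\pi_1(M)$. An essential periodic curve would give a subgroup $\ZZ^2$ of $\pi_1(T_f)$, but $M$ is closed and hyperbolic.
\end{proof}

\subsection{The nucleus and its arms}\label{sec:arms}
The next lemma is a two-dimensional form of Dippolito's decomposition of an open saturated set into a nucleus and arms \cite{Di}.

\begin{lemma}\label{lem:arms}
Let $g$ be a confined map of a connected, noncompact surface $L$ without boundary, for which the conclusion of Lemma~\ref{lem:disk} holds for $U_+$ and $U_-$. Then either $g$ is endperiodic, or $L=L_0\cup V$, where $L_0$ is a nucleus and $V\subset\Omega$ is an invariant closed subsurface with $\del V=\del L_0$. In the second case, every component of $B=V/g$ is noncompact and has nonempty boundary.
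\end{lemma}

\begin{proof}
Let $K'$ be a compact neighborhood of $K$, and put
\[
D_\pm=\{x\in K' : g^{\pm j}(x)\notin\intr K'\text{ for all } j\ge1\}.
\]
This set is compact, and it lies in $U_\pm$ by Lemma~\ref{lem:escape}. Every orbit in $U_\pm$ that meets $\intr K'$ meets $D_\pm$. The set $\Omega_0$ of points whose orbits miss $\intr K'$ is closed and lies in $\Omega$.

Choose a compact subsurface $W_+\subset R_+$ whose interior contains the image of $D_+$. If $\Omega=L$, also require $W_+$ to contain a loop that does not lift to $L$. Let $B$ be the closure of $R_+\ssm W_+$, let $V$ be its preimage, and let $L_0$ be the closure of $L\ssm V$. Then $V$ is a closed subset of $\Omega_0$, so it is closed in $L$. Also $L_0\ne\emptyset$. Since $L$ is connected, every component of $B$ has boundary, so there are finitely many components. We add the compact ones to $W_+$.

The quotient $(L_0\cap U_+)/g$ is $W_+$. Let $C\subset U_+$ be a compact set that maps onto $W_+$. Every orbit in $L_0\cap U_-$ meets $D_-$ or $C\cap\Omega_0$, and both are compact subsets of $U_-$. So $(L_0\cap U_-)/g$ is compact, and $g|_{L_0}$ is endperiodic.

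A disk component of $L_0$ has boundary in $\Omega$, so it lies in $\Omega$ by hypothesis. We move all such components to $V$. This leaves $L_0$ nonempty, by our choice of $W_+$. If $V=\emptyset$ then $g$ is endperiodic. Otherwise every component of $L_0$ has boundary, and $L_0$ is a nucleus.
\end{proof}

We begin the proof of Theorem~\ref{th:general}. If $L$ is the plane, then $|P|\le1$ because $g$ is atoroidal. In that case we replace $g$ by the isotopic map $(x,y)\mapsto(2x,y/2)$. This map is confined, is not endperiodic, and satisfies the conclusion of Lemma~\ref{lem:disk}. So Lemma~\ref{lem:arms} applies in every case. If $g$ is endperiodic, we are done by Theorem~\ref{th:depthone}.

Otherwise, write $L=L_0\cup V$. The nucleus is atoroidal by Lemma~\ref{lem:periodic}. Form $L'=L_0\cup V'$, and let $f'$, $M$, $\phi$ and $N$ be given by Theorem~\ref{th:relative}. Define
\[
f=f'\ \text{ on } L_0,\qquad f=g\ \text{ on } V.
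\]
This is a homeomorphism of $L$ isotopic to $g$. We must realize it as a return map.

We have $N=N_0\cup(Q\times I)$, where $N_0$ and $Q\times I$ are the closures of the suspensions of $L_0$ and $V'$. The interval fibers of $Q\times I$ are flow lines. The manifold $N_0$ meets $\del N$ in $W_+\sqcup W_-$, and it meets $Q\times I$ in $\del Q\times I$. Closed components of $W_\pm$ play no further role, and we omit them from the notation.

Let $\mc B$ be the connected branched surface obtained by gluing $W_+$, $Q$ and $W_-$ along their common boundary, and let $\Pi=\pi_1(\mc B)$. Since $W_\pm$ have no disk components, the components of $\del Q$ have infinite order in $\Pi$. The $\ZZ$-covers $L_0\cap U_\pm(f')\to W_\pm$ and $V'\to Q$ combine to give a $\ZZ$-cover of $\mc B$. Let $\xi\colon\Pi\to\ZZ$ be its class.

\subsection{Drawing the arms in the cap}\label{sec:draw}
Choose a nonseparating curve $e\subset Q$ disjoint from $Q_0$. Let $\wh{\mc B}\to\mc B$ be the $\ZZ$-cover dual to $e$, and let $\wh Q\subset\wh{\mc B}$ be the preimage of $Q$. Fix one lift of $\mc B\ssm e$. We identify $W_\pm$ and $\del Q$ with their copies in this lift, and we call these copies of the components of $\del Q$ the \define{base circles}.

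\begin{lemma}\label{lem:draw}
There is a closed subsurface $B^\flat\subset B$, containing a collar of $\del B$, whose complementary regions are half-planes, each attached along its boundary line. There is also a proper embedding $B^\flat\to\wh Q$ such that:
\begin{enumerate}
\item it maps $\del B$ to the base circles by the given identification, and otherwise misses $\del\wh Q$;
\item the pullback of $V'\to Q$ to $B^\flat$ is isomorphic to the restriction of $V\to B$, by an isomorphism extending the identification $\del V'=\del V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $B$. In the dual graph, take a maximal family of disjoint rays. The remaining vertices form finite components. Attach a spanning tree of each one to an adjacent ray by a single edge. This gives a spanning forest of one-ended trees, and a regular neighborhood of each tree is a half-plane. Let $B^\flat$ be the closure of the complement of these neighborhoods. It is a thickening of a locally finite graph containing $\del B$.

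Join the lifts of $Q_0$ far out in one end of $\wh Q$ to a proper ray, and take a regular neighborhood $E\subset\intr\wh Q$ of the union. Then $E$ is a half-plane in which an infinite, locally finite family of disks has been replaced by lifts of $Q_0$. Any two such families of disks are related by a homeomorphism of the half-plane.

Run the edges of the graph that leave $\del B$ from the base circles to $\del E$, along disjoint bands. Draw the rest of the graph properly in the half-plane, respecting the cyclic order at each vertex, with a locally finite set of transverse crossings. Put a handle at each crossing to remove it. Put one more handle on each edge not in $\del B$, and let that edge run across it. Identifying the resulting surface with $E$ gives an embedding that satisfies (1).

For (2), identify the two covers over $\del B$ as prescribed, and over the remaining vertices arbitrarily. The obstruction to extending this identification over an edge is an integer. The class $\xi$ takes the value $1$ on a simple closed curve in the extra handle of that edge. We may arrange that the edge crosses this curve once. Twisting the edge about the curve then changes the obstruction by any desired amount.
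\end{proof}

Let $\mc A_1,\dots,\mc A_s$ be the components of $W_+\cup B^\flat\cup W_-\subset\wh{\mc B}$. Put $\Pi_0=\pi_1(\wh{\mc B})$ and $H_a=\pi_1(\mc A_a)$. The frontier of $\mc A_a$ in $\wh{\mc B}$ consists of lines, so $H_a$ is a free factor of $\Pi_0$.

\begin{lemma}\label{lem:order}
Each coset space $\Pi/H_a$ has a $\Pi$-invariant total order.
\end{lemma}

\begin{proof}
As in the previous proof, the noncompact surface $\wh Q$ deformation retracts to a graph containing its boundary. So $\wh{\mc B}$ is homotopy equivalent to a union of copies of the closed orientable surface $W_+\cup W_-$ with vertices and edges attached. Thus $\Pi_0$ is a free product of orientable surface groups and a free group. These groups are orderable, and a free product of orderable groups is orderable \cite{Vi}.

Antol\'in, Dicks and \v{S}uni\'c \cite{ADS} prove that if $H$ is a free factor of a left-orderable group $\Pi_0$, then $\Pi_0/H$ has a $\Pi_0$-invariant total order. Apply this to $H_a$. Now order $\Pi/H_a$ first by the image in $\Pi/\Pi_0\cong\ZZ$, and then, within each fiber, by translating the order on $\Pi_0/H_a$.
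\end{proof}

\subsection{Changing the foliation}\label{sec:refoliate}
Let $\mc O$ be the disjoint union of the ordered sets $\Pi/H_a$, placed one after another. Order $\mc O\times\mathbb Q$ lexicographically. As in Denjoy's construction, replace each element by a copy of $J=[-\infty,\infty]$. Place these copies, in the given order, as disjoint closed subintervals of $(0,1)$ with dense union. The order preserving action
\[
\gamma\cdot(o,q,t)=(\gamma o,\,q,\,t+\xi(\gamma))
\]
extends to an action of $\Pi$ on $[0,1]$ by homeomorphisms. Let $\mc E\to\mc B$ be the associated foliated interval bundle.

Let $\mc B_a\to\mc B$ be the cover corresponding to $H_a$. It contains a copy of $\mc A_a$. The orbit of the interval indexed by $(H_a,0)$ defines a $J$-bundle over $\mc B_a$ that maps injectively into $\mc E$. We call it the \define{band} over $\mc B_a$. Bands for different $a$ are disjoint. With the appropriate sign convention, the \define{open band}, obtained by deleting $t=\pm\infty$, is the mapping torus of the deck transformation of the $\xi$-cover of $\mc B_a$.

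Each component of $W_\pm$ or $\del Q$ lies in exactly one $\mc A_a$. The band over this copy is an interval subbundle of $\mc E$ over that component, which we call its \define{base band}. Let $\mc E'\subset\mc E$ be the union of
\begin{itemize}
\item all of $\mc E$ over $Q$,
\item the closure of the part of $\mc E$ above the base bands over $W_+$, and
\item the closure of the part of $\mc E$ below the base bands over $W_-$.
\end{itemize}
Glue $N_0$ to $\mc E'$. We glue $W_+\subset N_0$ to the tops of the base bands over $W_+$, and $W_-\subset N_0$ to the bottoms of the base bands over $W_-$. We glue $\del Q\times I\subset N_0$ to the base bands over $\del Q$. This last gluing respects leaves, since both sides are the compactified mapping torus of $g|_{\del V}$.

The result is a compact manifold $N^+$ with a foliation tangent to its boundary. The flow lines of $N_0$ and the fibers of $\mc E'$ form a transverse one-dimensional foliation. If we forget the leaves, $N^+$ is $N$ with collars attached along which the flow lines are prolonged. So there is a homeomorphism $N^+\to N$ that preserves flow lines. Use it to replace the foliation of $N$ by that of $N^+$, and keep the foliation of $M\ssm N$. We obtain a new foliation of $M$ transverse to $\phi$.

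It remains to identify the leaves through $N_0$. Call the components of the preimages of $Q$, $W_+$ and $W_-$ in $\mc B_a$ \define{sheets}. Say that a sheet \define{survives} if the band over it lies in $\mc E'$. Thus all sheets over $Q$ survive, and the copies of $W_\pm$ in $\mc A_a$ do not. Consider a lift of a component of $\del Q$ that is not a base circle of $\mc A_a$. The band over it is either above or below the base band. So exactly one of the two adjacent sheets over $W_+$ and $W_-$ survives. Hence the surviving sheets form a surface, bounded by the base circles of $\mc A_a$. Let $\wh B$ be the union, over all $a$, of the components of these surfaces that meet $B^\flat$.

\begin{claim}\label{claim:hatB}
There is a homeomorphism $B\to\wh B$ that is the identity on $B^\flat$.
\end{claim}

\begin{proof}
Let $D$ be the closure of a component of $\mc B_a\ssm\mc A_a$. The frontier of $\mc A_a$ consists of lines, and $\mc A_a$ carries all of $\pi_1(\mc B_a)$. By van Kampen's theorem, $D$ is simply connected and meets $\mc A_a$ in a single line. The lifts of $\del Q$ in $D$ are lines, because the components of $\del Q$ have infinite order in $\Pi$. They cut $D$ into simply connected surfaces arranged along a tree.

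It follows that $\wh B\cap D$ is a simply connected surface whose only boundary component is the line $D\cap\mc A_a$. So it is a half-plane. Thus $\wh B$, like $B$, is obtained from $B^\flat$ by attaching a half-plane to each frontier line.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:general}]
By Claim~\ref{claim:hatB} and Lemma~\ref{lem:draw}(2), the $\xi$-cover of $\wh B$ is isomorphic to $V\to B$ relative to the boundary. So the open band over $\wh B$ is the mapping torus of $g|_V$. It is glued along its boundary to the mapping torus of $f'|_{L_0}$ inside $N_0$. The union of the two is an open union of leaves in $M$, and it is identified with $T_f$ by a map preserving leaves and flow lines. Hence $L$ is a leaf and $f$ is its first return map. The marked orbits lie in $N_0$ and meet $L$ exactly in $P$.

Finally, the map $\wh B\to\mc B$ lifts to a map from $V$ to the $\xi$-cover of $\mc B$. That cover is made of $V'$ and the two surfaces $L_0\cap U_\pm(f')$, so it maps to $L'$. The composition $V\to L'$ and the inclusion $L_0\to L'$ together define a local homeomorphism $L\to L'$ that semiconjugates $f$ to $f'$. Composing it with the map $L'\to S$ from Theorem~\ref{th:relative} gives $p$.
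\end{proof}

\section{Reducible maps}\label{sec:reducible}

We conclude by deducing the classification from the marked version of Theorem~\ref{th:general}.

\begin{proof}[Proof of Theorem~\ref{th:C}]
We first bound the size of a family of disjoint, nonisotopic, essential periodic curves. This is clear if $L$ has finite type. Otherwise, Lemmas~\ref{lem:arms} and \ref{lem:periodic} let us move the family to the capped surface of a nucleus, unless $g$ is already endperiodic. So we may assume for this purpose that $g$ is endperiodic.

A periodic curve cannot cross a juncture, since it would then cross infinitely many translates of that juncture. If it lies in a block, it is isotopic to a curve in a distant block, and hence to all the junctures in that component of $E_\pm$. So every periodic curve is isotopic into the compact closure of the complement of $E_+\cup E_-$. This gives the bound.

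Now choose a multicurve of essential, pairwise nonisotopic curves that is invariant up to isotopy and has as many components as possible. After a compactly supported isotopy, $g$ preserves it. The new map is still confined. To see this, cut its orbit segments at their visits to the support of the isotopy, and apply \eqref{eq:confined} to the pieces, which are orbit segments of the old map.

Cut along the multicurve and collapse the boundary circles to marked points. The first return map to each piece is a restriction of a power of $g$, so it is confined. By maximality, it preserves no essential multicurve. On a compact piece it is isotopic to a periodic or pseudo-Anosov map, by the Nielsen--Thurston classification. On a noncompact piece it is atoroidal, and Theorem~\ref{th:general} applies.
\end{proof}

\end{document}
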